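\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cZ}{\mathcal{Z}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\As}{\mathcal{A}^{\sharp}}
\newcommand{\Hom}{\mathsf{Hom}}\newcommand{\End}{\mathsf{End}}\newcommand{\Vect}{\mathsf{Vect}}
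\newcommand{\PR}{\mathsf{Pr}}\newcommand{\BrTens}{\mathsf{BrTens}}\newcommand{\HC}{\mathsf{HC}}
\newcommand{\ind}{\mathsf{ind}\,}\newcommand{\Proj}{\mathsf{Proj}\,}
\newcommand{\id}{\mathrm{id}}\newcommand{\rev}{\mathrm{rev}}\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ot}{\otimes}\newcommand{\bt}{\boxtimes}

\title{Closed modular functors from non-finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that a modular functor with locally finite circle category, simple unit and non-zero value on the sphere is the Lyubashenko modular functor of a modular category. Finiteness, rigidity and non-degeneracy are all conclusions. In particular, the open modular functor of a non-finite tensor category never extends to closed surfaces with the same labels. We then remove this obstruction by enlarging the circle category. If a ribbon category with enough projective objects condenses to a finite non-degenerate category, it embeds into the circle category of a modular functor, fully faithfully, with trivial centralizer and with unchanged genus zero blocks. This gives chiral modular functors in all genera for the $\beta\gamma$ ghosts and for the weight modules of affine $\mathfrak{sl}_2$ at every non-integral admissible level.
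\end{abstract}

\tableofcontents

\section{Introduction and summary}

A \emph{modular functor} is a system of projective mapping class group representations, the spaces of conformal blocks, that can be glued along boundary circles. Every modular category, semisimple or not, produces one \cite{Lyu}. Modular categories are finite by definition, but many basic chiral conformal field theories have infinitely many simple modules. For a ribbon category $\cC$ with enough projective objects, Yeral \cite{Yer} constructed an \emph{open} modular functor with labels in the ind completion $\cA=\ind\cC$. It is defined on surfaces with boundary and allows gluing along intervals. Passing to closed surfaces requires $\cA$ to be \emph{connected} in the sense of Brochier and Woike \cite{BW}, and in \cite{Yer} this remains a hypothesis. M\"uller and Woike \cite{MW26} construct non-finite spaces of conformal blocks in which left and right movers are already combined, and they raise the possibility that the chiral half does not exist.

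We prove two theorems on the existence of this chiral half. The first says that it does not exist with the labels one would expect. Call a modular functor \emph{locally finite} if its circle category is the ind completion of a monoidal abelian category $\cC$ with finite-dimensional morphism spaces and objects of finite length. There is no condition on the number of simple objects, on their growth, or on duals.

\begin{thmA}[Theorem~\ref{thmfinite} and Corollary~\ref{corclass}]
The locally finite modular functors with simple unit and non-zero value on the sphere are exactly the Lyubashenko modular functors of modular categories. Moreover, if $\cC$ is any braided tensor category such that $\ind\cC$ is the circle category of a modular functor, then $\cC$ is finite and non-degenerate.
\end{thmA}

A non-finite theory therefore needs labels that are not unions of objects of finite length. The second theorem supplies them. Its input is a \emph{finite condensation}: essentially a commutative algebra $R\in\cA$, usually of infinite length, whose local modules form a finite non-degenerate category $\cD$ (Definition~\ref{defcond}). We state the ribbon case here.

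\begin{thmB}[Theorem~\ref{thmmain}]
Let $\cC$ be a ribbon tensor category with enough projective objects and a finite condensation. There is a modular functor $\mathfrak F$, with circle category $\As$, and a fully faithful balanced braided functor $\iota:\cC\to\As$ such that:
\begin{itemize}
\item[(i)] In genus zero, $\mathfrak F(\Sigma_{0,n};\iota X_1,\dots,\iota X_n)\cong\Hom_\cC(X_1\ot\dots\ot X_n,I)^*$.
\item[(ii)] Only direct sums of the unit braid trivially with $\iota(\cC)$.
\item[(iii)] $\As$ is invertible in the Morita 4-category of braided categories, and equivalent there to $\ind\cD$.
\end{itemize}
\end{thmB}

The category $\As$ is the double centralizer of $\cC$ in the Drinfeld center of the category of $R$-modules. Statement (ii) expresses that $\mathfrak F$ is chiral: in a doubled theory the right movers would centralize $\cC$. Section~\ref{secex} verifies the hypotheses for the $\beta\gamma$ ghosts and for affine $\mathfrak{sl}_2$.

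\paragraph{Holographic principle.} By (iii), $\As$ defines the same invertible four-dimensional framed field theory as the finite category $\cD$. The open blocks of \cite{Yer}, which are skein modules of $\Sigma\times[0,1]$, act on the new closed ones. Indeed, applying $\int_\Sigma\iota$ and then the handlebody functor \eqref{eqphi} of $\As$ gives maps
\[
\Hom_{\int_\Sigma\cA}(\cO_\Sigma,P\rhd\cO_\Sigma)\longrightarrow\Hom\big(\mathfrak F(\Sigma),\iota P\ot\mathfrak F(\Sigma)\big).
\]

\paragraph{Earlier work.} Theorem~A was known for finite semisimple categories \cite{EP}, and for categories assumed to be finite, rigid and unimodular \cite{Woi}. Tillmann \cite{Til} derives finiteness from stronger axioms, which also force semisimplicity. What is new here is finiteness, and non-degeneracy without unimodularity. Rigidity then follows from a recent theorem of McRae \cite{McR26}. The idea of moving a field around the two cycles of a torus comes from the proofs of the Verlinde formula \cite{MS,Hua}, and it is used in \cite{McR21} to prove non-degeneracy for $C_2$-cofinite vertex operator algebras.

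Theorem~B turns the formula $\cZ(\cC_R)\simeq\cC\bt(\cC_R^{\loc})^{\rev}$ for non-degenerate fusion categories \cite{DMNO} into a definition of the first factor. The theories of \cite{BCGP,DR} also start from non-finite categories, but their surfaces carry a cohomology class. We expect $\mathfrak F$ to be a sum over these classes, but we do not prove this, nor a comparison with algebro-geometric conformal blocks. We also do not claim that $\As$ is independent of $R$, or that a finite condensation is necessary.

\section{Preliminaries}

The field $k$ is algebraically closed of characteristic zero. We work in the symmetric monoidal bicategory $(\PR,\bt)$ of presentable linear categories and cocontinuous functors. A \emph{tensor category} is locally finite abelian and rigid with simple unit $I$ \cite{EGNO}. We write $c^2_{X,Y}=c_{Y,X}c_{X,Y}$. An object $X$ \emph{centralizes} $Y$ if $c^2_{X,Y}=\id$, and is \emph{transparent} if it centralizes all objects. A braided tensor category is \emph{non-degenerate} if its transparent objects are sums of copies of $I$. If there are enough projective objects, it suffices to check this on simple objects \cite[Section~2.3]{SY}.

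\subsection{Modular functors}\label{secmf}
By \cite[Theorem~5.13]{MW23}, a cyclic framed $E_2$-algebra in $\PR$ is a balanced braided category $\cA$ with a cocontinuous functor $\varepsilon:\cA\to\Vect$ such that the pairing $\kappa=\varepsilon\circ\ot$ exhibits $\cA$ as its own dual and
\begin{equation}\label{eqPB}
\kappa(\theta\bt\id)=\kappa(\id\bt\theta).
\end{equation}
It extends uniquely to an \emph{ansular functor}, that is, to handlebodies with disks in their boundary \cite{MW24}. Let $H$ be a handlebody with $n$ disks, and let $\Sigma$ be their complement in $\partial H$. In \cite{BW} a functor
\begin{equation}\label{eqphi}
\Phi(H):\int_\Sigma\cA\longrightarrow\cA^{\bt n}
\end{equation}
of modules over $\int_{\partial\Sigma\times[0,1]}\cA$ is constructed. It evaluates the ansular functor on $H$ with additional labeled disks, and sends an isotopy of these disks to the corresponding disk pushing map. The algebra $\cA$ is \emph{connected} if, up to isomorphism of module functors, $\Phi(H)$ depends only on $\Sigma$. It is \emph{cofactorizable} if the action of $\HC(\cA):=\int_{\mathbb S^1\times[0,1]}\cA$ on $\cA$ gives an equivalence $\HC(\cA)\simeq\End(\cA)$.

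We use the definition of a modular functor from \cite{BW}, and the following main results of that paper. A cyclic framed $E_2$-algebra extends to a modular functor if and only if it is connected. The extension is unique, and for a modular category it is Lyubashenko's. Cofactorizable cyclic framed $E_2$-algebras are connected.

\subsection{Invertibility}\label{secinv}
Braided categories in $\PR$ form the Morita 4-category $\BrTens$ \cite{BJS}. A 1-morphism $\cA\to\cB$ is a monoidal category with a central functor from $\cA\bt\cB^{\rev}$. An invertible 2-morphism is an invertible bimodule together with a monoidal isomorphism between the two resulting actions of $\cA\bt\cB^{\rev}$ by bimodule endofunctors. By \cite{BJSS}, invertible objects of $\BrTens$ are cofactorizable, and the ind completion of a finite non-degenerate braided tensor category is invertible.

\subsection{Locally finite algebras}
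A cyclic framed $E_2$-algebra is \emph{locally finite} if $\cA=\ind\cC$ for a locally finite abelian category $\cC$ that contains $I$ and is closed under $\ot$.

\begin{lemma}\label{lemGV}
In this situation $\cC$ has enough projective objects. There are anti-equivalences $P\mapsto P'$ of $\Proj\cC$ and $D$ of $\cC$ with $\kappa(P,-)\cong\Hom(P',-)$ and $\kappa(Y,X)^*\cong\Hom(Y,DX)$.
\end{lemma}
\begin{proof}
The category $\cA$ is a category of comodules over a coalgebra and is dualizable in $\PR$. By \cite[Theorem~1.3]{BCJ} the coalgebra is semiperfect, so $\cC$ has enough projective objects. The dual of $\cA$ is then the category of linear functors $\Proj\cC\to\Vect$, whose compact projective objects are the corepresentable functors. Restricting the equivalence $Y\mapsto\kappa(Y,-)$ to compact projective objects gives $P\mapsto P'$.

For $X\in\cC$, the functor $\kappa(-,X)^*$ sends colimits to limits, so it is represented by some $DX\in\cA$. From $\Hom(P,DX)\cong\Hom(P',X)^*$ we see that $D$ is exact and preserves length. It is adjoint to itself because $\kappa$ is symmetric. The unit $X\to D^2X$ is a monomorphism because $D$ is faithful, and hence an isomorphism.
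\end{proof}

The \emph{dualizing object} $K=DI$ represents $\varepsilon(-)^*$. The value on the sphere is $\varepsilon(I)\cong\Hom(I,K)^*$. If $I$ is simple, so is $K$, and this value is non-zero exactly when $K\cong I$. If $\cC$ is rigid, then $DX\cong K\ot X^\vee$, so $K$ is invertible.

Equation \eqref{eqPB} says that $f(\theta_M\ot N)=f(M\ot\theta_N)$ for all $f:M\ot N\to K$. For dualizable $X$ we apply this to the evaluation $X\ot(X^\vee\ot K)\to K$ and obtain
\begin{equation}\label{eqK}
\theta_{X^\vee\ot K}=\theta_X^\vee\ot K .
\end{equation}

\section{Locally finite modular functors are finite}

In this section $\cA=\ind\cC$ is a locally finite cyclic framed $E_2$-algebra with $I$ simple and $K$ invertible. Put $X^*=K^{-1}\ot DX$. Then $\Hom(-\ot X,I)\cong\Hom(-,X^*)$ and $X\mapsto X^*$ is an anti-equivalence, so $\cC$ is an r-category in the sense of \cite{BD}. The universal pairing $e:X^*\ot X\to I$ therefore also induces bijections
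\begin{equation}\label{eqperfect}
\Hom(N,X)\cong\Hom(X^*\ot N,I),\qquad x\mapsto e(X^*\ot x).
\end{equation}
For $X\neq0$ the map $e$ is non-zero, hence an epimorphism.

\subsection{Moving a disk around the torus}
On the solid torus with one disk, the ansular functor is the trace of $N\ot-$:
\[
T(N)=\int^{P\in\Proj\cC}\Hom(P,N\ot P).
\]
For fixed $P$, the classes $[w]$ of maps $w:P\to N\ot P$ form a subfunctor $T_P\subset T$. Every element of $T(N)$ lies in some $T_P(N)$.

Composition gives an isomorphism $\int^{P,Q}\Hom(P,X\ot Q)\ot\Hom(Q,Y\ot P)\cong T(X\ot Y)$. We can thus define
\begin{align*}
\rho_{X,Y}&:T(X\ot Y)\to T(Y\ot X), & [(X\ot f)g]&\mapsto[(Y\ot g)f],\\
\alpha_{X,Y}&:T(X\ot Y)\to T(X\ot Y), & [w]&\mapsto[c^2_{X,Y\ot P}\,w],
\end{align*}
where $g:P\to X\ot Q$ and $f:Q\to Y\ot P$. Note that $\rho_{Y,X}=\rho_{X,Y}^{-1}$ and that $\alpha^{\pm1}$ preserves every $T_P$. The following lemma is our only use of the modular functor.

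\begin{lemma}\label{lemS}
Suppose that $\cA$ extends to a modular functor. Then there is a natural automorphism $S$ of $T$ such that for all $X,Y\in\cC$
\[
\rho_{X,Y}=T(u_{X,Y})\circ S_{X\ot Y}\circ\alpha_{X,Y}^{\pm1}\circ S_{X\ot Y}^{-1}
\]
for some isomorphism $u_{X,Y}:X\ot Y\to Y\ot X$.
\end{lemma}
\begin{proof}
Glue a solid torus $H$ from two solid cylinders, each with one disk on its side, and label the disks by $X$ and $Y$. Excision gives the double coend above. Fusing the disks along a straight segment $s$ between them gives its identification with $T(X\ot Y)$.

The half turn of $H$ that exchanges the cylinders acts by $\rho_{X,Y}$. Exchanging the disks back along $s$ acts by $T(c_{X,Y}^{-1})$. In the composite motion the $Y$-disk returns to its place, while the $X$-disk travels once along a longitude $b$ that passes beside the $Y$-disk. Thus $T(c_{X,Y}^{-1})\rho_{X,Y}$ is the push of the $X$-disk along $b$. The map $\alpha_{X,Y}$ is its push along a meridian $a$. Changing the framing of a push multiplies it by a power of $T(\theta_X\ot Y)$.

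Let $\Sigma$ be the complement of the $Y$-disk in $\partial H$. The loops $a$ and $b$ are simple and non-separating, and they meet $s$ only in their base point. Hence some orientation-preserving diffeomorphism $\varphi$ of $\Sigma$, equal to the identity near the two disks and $s$, carries $a$ to $b^{\pm1}$.

Connectedness provides an isomorphism of module functors $\Phi(H)\cong\Phi(H)\circ\varphi_*$. Its component at the distinguished object $\cO_\Sigma$ is an automorphism $S$ of $T$. By compatibility with the module structures, its component at $X\rhd\cO_\Sigma$ is $S_{X\ot-}$. Naturality with respect to the automorphism of $X\rhd\cO_\Sigma$ defined by $a$ says that $S\alpha S^{-1}$ is a push along $\varphi(a)$. The claim follows with $u_{X,Y}=c_{X,Y}(\theta_X^j\ot Y)$ for some $j\in\mathbb Z$.
\end{proof}

Define $\chi:T(I)\to k$ by sending the class of $h:P\to P$ to the trace of $h$ on $\Hom(P,I)$. For $X\in\cC$ put
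\[
\psi_X=\chi\circ T(e)\circ\rho_{X,X^*}:T(X\ot X^*)\to k .
\]

\begin{lemma}\label{lemtrace}
For $w:P\to X\ot X^*\ot P$, the number $\psi_X[w]$ is the trace of the endomorphism $x\mapsto(X\ot e)(X\ot X^*\ot x)w$ of $\Hom(P,X)$.
\end{lemma}
\begin{proof}
Choose an epimorphism $f:Q\to X^*\ot P$ with $Q$ projective, and write $w=(X\ot f)g$. Put $\bar g=(e\ot Q)(X^*\ot g):X^*\ot P\to Q$. By definition $\psi_X[w]$ is the trace of $y\mapsto y\bar gf$ on $\Hom(Q,I)$. This equals the trace of $z\mapsto zf\bar g$ on $\Hom(X^*\ot P,I)$. Now $zf\bar g=e\big(X^*\ot((X\ot z)w)\big)$, so \eqref{eqperfect} turns the latter map into the one in the statement.
\end{proof}

\subsection{The classification}

\begin{proposition}\label{propfinite}
If $\cA$ extends to a modular functor, then $\cC$ has finitely many simple objects, and $I$ is the only transparent one.
\end{proposition}
\begin{proof}
We first show that $T_P$ is generated by one element. By Lemma~\ref{lemGV}, $\Hom(P,-\ot P)\cong\kappa(Z,-)$, where $Z$ is a product of two projective objects and so lies in $\cC$. An epimorphism $Q\to Z$ with $Q$ projective gives a surjection $\Hom(Q',-)\to T_P$, as required. The images of the generator under $S$ and $S^{-1}$ lie in some $T_{\widetilde P}(Q')$. By naturality, $S^{\pm1}T_P\subset T_{\widetilde P}$.

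Let $P_0$ be the projective cover of $I$. Applying the last observation twice in Lemma~\ref{lemS}, we find a single $P_1\in\Proj\cC$ with
\[
\rho_{Y,X}\big(T_{P_0}(Y\ot X)\big)\subset T_{P_1}(X\ot Y)\qquad\text{for all }X,Y\in\cC .
\]
Let $X$ be simple. The epimorphism $e\ot P_0$ has a section $v:P_0\to X^*\ot X\ot P_0$, and
\[
\psi_X\big(\rho_{X^*,X}[v]\big)=\chi[\id_{P_0}]=1 .
\]
Thus $\psi_X$ is non-zero on $T_{P_1}(X\ot X^*)$, and Lemma~\ref{lemtrace} forces $\Hom(P_1,X)\neq0$. Since $P_1$ has finite length, there are finitely many such $X$.

Now let $X\not\cong I$ be simple and transparent, with projective cover $x:P\to X$. Then $\alpha_{X,X^*}=\id$, so $\psi_X=\chi\circ T(eu_{X,X^*})$ by Lemma~\ref{lemS}. This functional vanishes on $T_P$ because $\Hom(P,I)=0$. On the other hand, $(X\ot e)(X\ot X^*\ot x)$ is an epimorphism, so $x$ lifts along it to a map $w$. As $x$ spans $\Hom(P,X)$, Lemma~\ref{lemtrace} gives $\psi_X[w]=1$. This is a contradiction.
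\end{proof}

\begin{theorem}\label{thmfinite}
Let $\cA=\ind\cC$ be a locally finite cyclic framed $E_2$-algebra with simple unit and invertible dualizing object. Then $\cA$ extends to a modular functor if and only if $\cC$ is a finite tensor category with non-degenerate braiding.
\end{theorem}
\begin{proof}
Suppose that $\cA$ extends. Then $\cC$ is finite by Lemma~\ref{lemGV} and Proposition~\ref{propfinite}. The balancing makes the braided r-category $\cC$ pivotal \cite[Proposition~7.1]{BD}. By \cite[Corollary~1.2]{McR26}, a locally finite abelian pivotal braided r-category with simple unit and finitely many simple objects is rigid. Non-degeneracy now follows from Proposition~\ref{propfinite}. The converse follows from the results recalled in Sections~\ref{secmf} and~\ref{secinv}.
\end{proof}

\begin{corollary}\label{corclass}
A locally finite modular functor with simple unit and non-zero value on the sphere is equivalent to the Lyubashenko modular functor of a modular category, namely its category of labels of finite length.
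\end{corollary}
\begin{proof}
Here $K\cong I$. By Theorem~\ref{thmfinite} and \eqref{eqK}, $\cC$ is a finite non-degenerate ribbon category. The cyclic structure is the standard one because $\varepsilon\cong\Hom(-,I)^*$ on $\cC$. The extension to a modular functor is unique.
\end{proof}

\begin{example}
If $\cC$ is a tensor category, then $K$ is invertible for every cyclic structure. So for non-finite $\cC$, no cyclic structure on $\ind\cC$ is connected. This applies to the quantum groups at generic $q$ and to the $\beta\gamma$ ghosts considered in \cite{Yer}.
\end{example}

\section{Construction of non-finite modular functors}\label{seccon}

\subsection{Finite condensations}
From now on $\cC$ is a balanced braided tensor category with enough projective objects, $\cA=\ind\cC$, and $K$ is an invertible object satisfying \eqref{eqK}. For a ribbon category one may take $K=I$. For a rigid category of modules over a vertex operator algebra that is closed under contragredients, one takes the contragredient of the vacuum module \cite[Theorem~2.12]{ALSW}.

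\begin{definition}\label{defcond}
A \emph{finite condensation} of $\cC$ is a commutative algebra $R\in\cA$ such that:
\begin{itemize}
\item[(a)] $\theta_{R\ot K}=\id$, and $I$ is the largest transparent subobject of $R$.
\item[(b)] The monoidal category $\cA_R$ of $R$-modules is the ind completion of a tensor category.
\item[(c)] The category $\cA_R^{\loc}$ of local modules is the ind completion of a finite non-degenerate braided tensor category $\cD$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thmmain}
Let $R$ be a finite condensation of $\cC$. There is a $\PR$-valued modular functor $\mathfrak F$ with circle category $\As$, and a cocontinuous balanced braided functor $\iota:\cA\to\As$ that is fully faithful on $\cC$, such that:
\begin{itemize}
\item[(i)] $\mathfrak F(\Sigma_{0,n};\iota X_1,\dots,\iota X_n)\cong\Hom_\cC(X_1\ot\dots\ot X_n,K)^*$, naturally in $X_i\in\cC$.
\item[(ii)] Every object of $\As$ that centralizes $\iota(\cC)$ is a direct sum of copies of the unit.
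\item[(iii)] There is a braided equivalence $\ind\cD^{\rev}\bt\As\simeq\cZ(\cA_R)$. In $\BrTens$, the category $\As$ is invertible and equivalent to $\ind\cD$.
\end{itemize}
\end{theorem}

We will show that $\cZ(\cA_R)$ is invertible, split off $\cD^{\rev}$, and obtain the pairing on the remaining factor from factorization homology of the sphere.

\subsection{Invertibility of the Drinfeld center}
Let $\cS$ be the ind completion of a tensor category with enough projective objects. Put $\cE=\cS\bt\cS^{\ot\mathrm{op}}$ and $\cZ=\cZ(\cS)\simeq\Hom_\cE(\cS,\cS)$.

\begin{lemma}\label{lemmorita}
$\cS$ is an invertible $\cE$-$\cZ$-bimodule.
\end{lemma}
\begin{proof}
The product $\cE\to\cS$ sends compact projective generators to compact projective generators. By monadic reconstruction (\cite[Section~4]{BZBJ}, \cite[Section~5]{BJS}), $\cS$ is the category of right modules over a non-zero algebra $G\in\cE$. Moreover, for every $\cE$-module category $\cM$,
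\[
\Hom_\cE(\cS,\cM)\simeq G\text{-}\mathsf{mod}(\cM)\simeq G\text{-}\mathsf{mod}(\cE)\bt_\cE\cM .
\]
Hence the unit of the adjunction between $\cS\bt_\cZ-$ and $\Hom_\cE(\cS,-)$ is an equivalence. The counit is an equivalence as well if $\Hom_\cE(\cS,-)$ reflects equivalences. For this it suffices that the free module functor $F:\cM\to G\text{-}\mathsf{mod}(\cM)$ is comonadic for every $\cM$, since $\cE$-module functors commute with the resulting comonads. We check Beck's conditions by a descent argument of the kind used in \cite{Mes}.

The category $\cE$ is again the ind completion of a tensor category with enough projective objects. If $P$ is compact projective and $N\in\cE$, then $P\ot N$ is a filtered union of injective objects of finite length, and is therefore injective. In particular, the monomorphism $P\to P\ot G$ splits. So the endofunctor $H_P=P\rhd-$ of $\cM$ is a retract of $H_P(G\rhd-)$. The functors $H_P$ preserve limits because $P$ is dualizable. They are jointly conservative because $I$ is a colimit of such $P$. It follows that $F$ is conservative.

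Consider a parallel pair in $\cM$ whose image under $F$ has a split equalizer. Its image under $H_P$ is a retract of a pair with a split equalizer, so the equalizer of that image is preserved by every functor. Hence $(N\ot P)\rhd-$ preserves the equalizer of the original pair, for all $N$ and $P$.

Choose a monomorphism $I\to P_0$ with $P_0$ compact projective. The injective object $P\ot G$ is a retract of $P\ot G\ot P_0$. Therefore $H_P(G\rhd-)$ preserves the equalizer for all $P$. So does $G\rhd-$, and so does $F$.
\end{proof}

\begin{proposition}\label{propcenter}
$\cZ(\cS)$ is equivalent to $\Vect$ in $\BrTens$.
\end{proposition}
\begin{proof}
With their tautological central structures, $\cS$ and $\cS^{\ot\mathrm{op}}$ are 1-morphisms between $\cZ$ and $\Vect$ in opposite directions. We show that both composites are equivalent to identities.
\begin{itemize}
\item The composite at $\cZ$ is $\cE$, which is Morita equivalent to $\cZ$ by Lemma~\ref{lemmorita}. Through the two factors of $\cE$, an object $V\in\cZ$ acts on $\cS$ by $V\ot-$ and by $-\ot V$. The half-braiding of $V$ identifies the first functor with the second, monoidally in $V$. These functors commute with the action of $V'\in\cZ$ through the half-braiding of $V$ in the first case, and through that of $V'$ in the second. These are the two central structures of the identity 1-morphism $\cZ$. Hence $\cS$ is an invertible 2-morphism.
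\item The composite at $\Vect$ is $\cS\bt_\cZ\cS^{\ot\mathrm{op}}$. Let $\cE$ act on $\End(\cS)$ by composition with left multiplications on both sides. Then $\Hom_\cE(\cS,\End(\cS))$ is the category of left module endofunctors of $\cS$, that is, of the functors $-\ot Y$. The counit in Lemma~\ref{lemmorita} becomes the monoidal functor
\[
\cS\bt_\cZ\cS^{\ot\mathrm{op}}\to\End(\cS),\qquad X\bt Y\mapsto X\ot-\ot Y,
\]
which is therefore an equivalence. The category $\cS$ is dualizable. It has $\Vect$ as a retract, by means of $I$ and $\Hom(P,-)$ for the projective cover $P$ of $I$. Hence $\cS$ is a Morita equivalence between $\End(\cS)$ and $\Vect$.\qedhere
\end{itemize}
\end{proof}

\subsection{The double centralizer}
We write half-braidings as $\sigma_V:V\ot M\to M\ot V$. An object $X\in\cA$ has two lifts $X^+$ and $X^-$ to $\cZ(\cA)$, with $\sigma_V=c_{V,X}$ and $\sigma_V=c_{X,V}^{-1}$. Directly from the definitions, an object of $\cZ(\cA)$ centralizes all $X^+$ with $X\in\cC$ if and only if it has the form $N^-$.

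\begin{lemma}\label{lemtwist}
$\cZ(\cA)$ has a balancing with $\theta_{X^+}=\theta_X$ and $\theta_{X^-}\ot K=\theta_{X\ot K}^{-1}$.
\end{lemma}
\begin{proof}
Give $\cC$ the pivotal structure for which $\theta_X$ is the right partial trace of $c_{X,X}$. For $M\in\cZ(\cA)$ and a map $f:V\to M$ in $\cA$ with $V\in\cC$, let $t(f):V\to M$ be the right partial trace of $\sigma_V(V\ot f)$. Cyclicity of the partial trace and naturality of $\sigma$ give $t(fg)=t(f)g$. So $t(f)=\theta_Mf$ for a unique endomorphism $\theta_M$, which is natural in $M$.

Draw $M$ as a ray that starts at the coupon $f$ and passes over all strands colored by $\cC$. Since $\sigma$ is natural and monoidal, these strands can be moved freely under the ray. No dual of $M$ is needed for this. The operation $t$ is the Dehn twist along a circle around the coupon, and the opposite twist is its inverse. The circle can be enlarged to enclose a strand crossing under $M$, which shows that $\theta_M$ commutes with $\sigma$. The twist around two coupons is the twist around each of them followed by the double braiding. This is the balancing identity.

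The formula for $X^+$ holds by construction. For $X\in\cC$, the right partial trace of $c^{-1}_{X^\vee,X^\vee}$ is the inverse of $\theta_X^\vee$. Together with \eqref{eqK} this gives the formula for $X^-$.
\end{proof}

Let $R$ be a finite condensation, and put $\cS=\cA_R$ and $\cZ=\cZ(\cS)$, where $R$ is made central as $R^-$. The modules $P\ot R$ with $P\in\Proj\cC$ are compact projective generators of $\cS$, so Proposition~\ref{propcenter} applies. Schauenburg's theorem \cite[Corollary~4.5]{Sch} identifies $\cZ$ with the braided category of local $R^-$-modules in $\cZ(\cA)$. As $\theta_{R^-}=\id$, the balancing of Lemma~\ref{lemtwist} descends to $\cZ$. We obtain a balanced braided functor
\[
\iota:\cA\to\cZ,\qquad X\mapsto X^+\ot R^- .
\]
The functor $N\mapsto N^-$ embeds $\cB:=\ind\cD^{\rev}$ into $\cZ$. We define $\As\subset\cZ$ as the centralizer of $\cB$. It is closed under colimits, subquotients and $\ot$, and it contains the image of $\iota$.

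\begin{lemma}\label{lemdense}
The functor $\iota$ is fully faithful on $\cC$. The centralizer of $\iota(\cC)$ in $\cZ$ is $\cB$, and its centralizer in $\As$ consists of direct sums of the unit.
\end{lemma}
\begin{proof}
For $X,Y\in\cC$ we have $\Hom_\cZ(\iota X,\iota Y)\cong\Hom_{\cZ(\cA)}((Y^\vee\ot X)^+,R^-)$. This is the space of maps $Y^\vee\ot X\to R$ with transparent image. By condition (a) it equals $\Hom(Y^\vee\ot X,I)\cong\Hom(X,Y)$.

Under $M\ot_R\iota X\cong M\ot X$, the double braiding of $M\in\cZ$ with $\iota X$ is its double braiding with $X^+$ in $\cZ(\cA)$. So $M$ centralizes $\iota(\cC)$ exactly if $M=N^-$ for a local $R$-module $N$. If $M$ also lies in $\As$, it is transparent in $\cB$, and condition (c) applies.
\end{proof}

The next lemma is a version of M\"uger's factorization theorem \cite{Mue} for an ambient category that is neither finite nor rigid.

\begin{lemma}\label{lemsplit}
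The product $\cB\bt\As\to\cZ$ is a braided equivalence.
\end{lemma}
\begin{proof}
Since $\cD$ is finite, $\cB\bt\cZ$ is the category of modules in $\cZ$ over a finite-dimensional algebra. The full subcategory $\cB\bt\As$ consists of the modules whose underlying object lies in $\As$. The product $m:\cB\bt\cZ\to\cZ$ is exact and faithful, as one checks after forgetting to $\cS$. Its right adjoint is $N\mapsto\int^{V\in\cD}V\bt(V^\vee\ot N)$. By Beck's theorem, $m$ identifies $\cB\bt\cZ$ with the comodules in $\cZ$ over the Hopf algebra $L=\int^{V\in\cD}V\ot V^\vee$.

The Hopf pairing of $L$ is non-degenerate because $\cD$ is \cite{Shi}. It therefore identifies $L$-comodules with $L$-modules. An action of $L$ on $N$ is encoded by a natural family of endomorphisms of $V\ot N$ for $V\in\cD$. For $m(X\bt Y)=X\ot Y$ this family is $c^2_{V,X}\ot Y$.

Every $N\in\cZ$ is also an $L$-module through the family $c^2_{V,N}$, and all morphisms respect these actions. This defines a fully faithful functor $j:\cZ\to\cB\bt\cZ$ with $mj\cong\id$. An object $M$ lies in its essential image exactly if the two actions on $m(M)$ agree. The hexagon identity
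\[
c^2_{V,X\ot Y}=(c_{X,V}\ot Y)(X\ot c^2_{V,Y})(c_{V,X}\ot Y)
\]
extends by cocontinuity from the objects $X\bt Y$ to all $M$. It shows that the two actions agree exactly if $m$ sends the double braiding of each $V$ with the second factor of $M$ to the identity. As $m$ is faithful, this means $M\in\cB\bt\As$. Hence $m$ restricts to an equivalence. It is braided monoidal because the two factors centralize each other.
\end{proof}

By Proposition~\ref{propcenter} and Lemma~\ref{lemsplit}, $\As$ is inverse to $\ind\cD^{\rev}$ in $\BrTens$. So it is invertible and equivalent to $\ind\cD$. In particular, it is cofactorizable.

\subsection{The cyclic structure}

\begin{proposition}\label{propcyclic}
$\As$ is a cyclic framed $E_2$-algebra with $\varepsilon(-)^*\cong\Hom(-,\iota K)$.
\end{proposition}
\begin{proof}
\emph{Generators.} The forgetful functor $U:\As\to\cS$ is conservative and cocontinuous. It also preserves limits, since half-braidings and the centralizer condition can be tested on dualizable objects. Its left adjoint thus sends the compact projective objects $Q\in\cS$ to compact projective generators of $\As$, which corepresent $\Hom_\cS(Q,U-)$. In particular, $\As$ is dualizable, and $\Hom(P,\iota K)$ is finite-dimensional for compact projective $P$. Taking for $Q$ the projective cover of the unit shows that $\Vect$ is a retract of $\As$. With cofactorizability, it follows that $\As$ is an invertible bimodule between $\HC(\As)$ and $\Vect$.

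\emph{The pairing.} Cut the sphere into hemispheres $\mathbb D_\pm$. Excision gives
\[
\int_{\mathbb S^2}\As\simeq\int_{\mathbb D_-}\As\ \bt_{\HC(\As)}\ \int_{\mathbb D_+}\As .
\]
We have just seen that the second factor is an invertible bimodule. A half turn about a horizontal axis exchanges the hemispheres and reverses the product of $\HC(\As)$, so the first factor is invertible too. Hence $\int_{\mathbb S^2}\As$ is invertible in $\PR$. Over an algebraically closed field, every invertible object of $\PR$ is equivalent to $\Vect$ \cite{Ste}. Fix such an equivalence, and let $\varepsilon:\As\to\Vect$ be induced by a disk in $\mathbb S^2$.

The first factor is now the inverse of the second, which is the dual category $(\As)^*$. Under this identification, the functor $\As\bt\As\to\Vect$ induced by the two hemispheres is the evaluation. This functor is $\kappa=\varepsilon\circ\ot$, because two disks can be moved into one. So $\kappa$ is non-degenerate.

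A full turn about the vertical axis acts on $\int_{\mathbb S^2}\As\simeq\Vect$ by a scalar $\lambda\in k^\times$. It turns the two hemispheres in opposite senses. Therefore $\kappa(\theta\bt\id)=\lambda\,\kappa(\id\bt\theta)$.

\emph{The dualizing object.} Let $K^\sharp\neq0$ represent $\varepsilon(-)^*$. The argument for \eqref{eqK} gives $\lambda\,\theta_{X^\vee\ot K^\sharp}=\theta_X^\vee\ot K^\sharp$ for $X\in\iota(\cC)$. Taking for $X$ the unit, we find $\theta_{K^\sharp}=\lambda^{-1}$. The balancing identity then yields
\[
c^2_{X^\vee,K^\sharp}=\theta_X^\vee\theta_{X^\vee}^{-1}\ot K^\sharp .
\]
By \eqref{eqK}, the same formula holds for $\iota K$, and $\theta_{\iota K}=\id$. So $K^\sharp\ot\iota K^{-1}$ centralizes $\iota(\cC)$. By Lemma~\ref{lemdense}, $K^\sharp$ is a direct sum of $r\geq1$ copies of $\iota K$, where $r$ is a cardinal. Comparing twists gives $\lambda=1$, which proves \eqref{eqPB}.

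It remains to show $r=1$. The unit of $\As$ is simple, since its image under $U$ is. As $\kappa$ is non-degenerate, $\varepsilon=\kappa(I,-)$ is then a simple object in the category of linear functors on compact projective objects. An inclusion $\iota K\to K^\sharp$ gives a non-zero natural map $\varepsilon(P)\to\Hom(P,\iota K)^*$, which must be injective. Hence
\[
r\cdot\dim\Hom(P,\iota K)=\dim\varepsilon(P)^*\leq\dim\Hom(P,\iota K)<\infty
\]
for all compact projective $P$, and $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
The cyclic framed $E_2$-algebra $\As$ is cofactorizable, so it extends to a modular functor $\mathfrak F$. Its genus zero blocks are $\varepsilon(N_1\ot\dots\ot N_n)$. Thus (i) follows from Proposition~\ref{propcyclic} and the full faithfulness of $\iota$. Statement (ii) is part of Lemma~\ref{lemdense}. Statement (iii) is Lemma~\ref{lemsplit} and the remark following it.
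\end{proof}

Excision describes the blocks in every genus. If $\mathbb F\in\As$ is the image of the copairing under $\ot$, then
\[
\mathfrak F(\Sigma_{g,n};N_1,\dots,N_n)^*\cong\Hom_{\As}(N_1\ot\dots\ot N_n\ot\mathbb F^{\ot g},\iota K).
\]

\section{Examples from vertex operator algebras}\label{secex}

\subsection{Lattices of invertible objects}
The following criterion is adapted to spectral flow.

\begin{proposition}\label{proplattice}
Let $\cC$ be as in Section~\ref{seccon} and non-degenerate. Let $\Lambda\cong\mathbb Z^r$ be a group of invertible objects $J$ with $c_{J,J}=\id$ and $\theta_J=\id$. For a character $\gamma$ of $\Lambda$, let $\cC_\gamma$ consist of the objects $X$ with $c^2_{J,X}=\gamma(J)$ for all $J\in\Lambda$. Assume:
\begin{itemize}
\item $\cC=\bigoplus_{\gamma\in\Gamma}\cC_\gamma$ with all $\cC_\gamma\neq0$, where the group $\Gamma$ is divisible and contains all characters of finite order.
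\item $\Lambda$ has finitely many orbits on the simple objects of $\cC_1$.
\end{itemize}
Then $R=\bigoplus_{J\in\Lambda}J$ is a finite condensation of $\cC$.
\end{proposition}
\begin{proof}
By \cite[Theorem~C]{SY}, $R$ is a commutative algebra, its finitely generated modules form a tensor category, and the local ones form a finite braided tensor category $\cD$. Condition (a) holds by \eqref{eqK} and because characters of finite order separate the elements of $\Lambda$. It remains to show that $\cD$ is non-degenerate.

The stabilizer in $\Lambda$ of a simple object $X$ consists of subobjects of $X\ot X^\vee$. It is finite, hence trivial. So the simple objects of $\cD$ are the $X\ot R$ with $X\in\cC_1$ simple. If $X\ot R$ is transparent in $\cD$, then $X$ centralizes $\cC_1$. We must show that this implies $X\in\Lambda$.

Take non-zero $Y\in\cC_\gamma$ and $Y'\in\cC_{\gamma^{-1}}$. From $c^2_{X,Y\ot Y'}=\id$ we get $(c^2_{Y,X})^{-1}\ot Y'=Y\ot c^2_{X,Y'}$. View this as a map $X\to(Y^\vee\ot Y)\ot X\ot(Y'\ot Y'^\vee)$. It factors through both subobjects $(Y^\vee\ot Y)\ot X$ and $X\ot(Y'\ot Y'^\vee)$, whose intersection is $X$ by exactness of $\ot$. Thus $c^2_{X,Y}$ is a scalar $\xi_X(\gamma)$ that depends only on $\gamma$, and $\xi_X$ is a character of $\Gamma$.

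The object $X^\vee$ has the inverse character, so $X\ot X^\vee$ is transparent and $X$ is invertible. The objects $X$ in question therefore form a group. It contains $\Lambda$ with finite index, and $X\mapsto\xi_X$ is injective on it. Suppose $X^{\ot n}\cong J\in\Lambda$ with $n\geq1$. Then $\gamma(J)=\xi_X(\gamma^n)=1$ whenever $\gamma^n=1$, so $J\cong J_0^{\ot n}$ for some $J_0\in\Lambda$. The character $\xi_X\xi_{J_0}^{-1}$ of the divisible group $\Gamma$ has finite order and is therefore trivial. Hence $X\cong J_0$.
\end{proof}

\subsection{Ghosts and admissible levels}
Let $k=\mathbb C$. In both examples $V$ denotes the vertex algebra and $\sigma$ its spectral flow. We have $\sigma^\ell V\ot M\cong\sigma^\ell M$, so the double braiding with $\sigma^\ell V$ can be read off from the twist $e^{2\pi iL_0}$.

\begin{example}[The $\beta\gamma$ ghosts]
The category $\mathscr F$ of \cite{AW} is rigid and has enough projective objects. Its simple objects are $\sigma^\ell V$ and $\sigma^\ell W_\lambda$, with $\ell\in\mathbb Z$ and $0\neq\lambda\in\mathbb R/\mathbb Z$. The twist of $\sigma^\ell V$ is trivial, and its double braiding with a module is $e^{\pm2\pi i\ell J_0}$, where the ghost number $J_0$ acts semisimply. Hence $V$ is the only transparent simple object.

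The self-braiding of $\sigma V$ is a sign, so that of $\sigma^2V$ is trivial. Proposition~\ref{proplattice} applies to the group $\Lambda$ generated by $\sigma^2V$, with $\Gamma=\mathrm U(1)$. The category $\cD$ has four simple objects, induced from $V$, $\sigma V$, $W_{1/2}$ and $\sigma W_{1/2}$. Thus $\ind\mathscr F$ is not the circle category of any modular functor, but its completion from Theorem~\ref{thmmain} is.
\end{example}

\begin{example}[Affine $\mathfrak{sl}_2$]
Let $V$ be the simple affine vertex operator algebra of $\mathfrak{sl}_2$ at level $-2+u/v$, with $u,v\geq2$ coprime. Its finitely generated weight modules form a ribbon tensor category $\cC$ with enough projective objects \cite{ACK,Cre,CMY}.

We first check non-degeneracy. Adamovi\'c's realization \cite{Ada} embeds $V$ into the product $W$ of a rational Virasoro algebra and a half-lattice algebra. As described in \cite{CMY}, $W$ is a commutative algebra in $\cC$ with socle $V$. Its category of local modules is the product of a modular fusion category and a pointed category, in which the double braiding pairs $\mathbb Z$ non-degenerately with $\mathbb C/\mathbb Z$. If $X\in\cC$ is simple and transparent, then $X\ot W$ is a transparent local module, hence a sum of copies of $W$. Since $X\subset X\ot W$, we get $X\cong V$.

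The twist of $\sigma^\ell V$ is trivial for $\ell\in2v\mathbb Z$. As in the previous example, the group $\Lambda$ generated by $\sigma^{4v}V$ therefore has trivial twists and self-braidings. The double braiding with its generator is $e^{\pm4\pi ivh_0}$, where $h_0$ is the Cartan zero mode. The relaxed highest weight modules realize all weights, so $\Gamma=\mathbb C^\times$. Up to spectral flow, only finitely many simple modules have weights in $\frac1{2v}\mathbb Z$. Proposition~\ref{proplattice} applies, and Theorem~\ref{thmmain} gives a chiral modular functor at every non-integral admissible level.
\end{example}

\end{document}
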